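# Sharp thresholds for cross-correlations induced by intermittency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations show cross-correlations between non-interacting particles with intermittent dynamics, and a divergent mean laminar time has been conjectured to make them long-ranged. We derive a necessary and sufficient condition, valid for every aperiodic distribution of laminar times. The cross-correlations of the symbolic trajectories are summable over the lag, uniformly in the observation time, exactly when a laminar phase longer than $n$ has probability $O(n^{-3/2})$. In this sense the conjecture holds, but for the Pomeau-Manneville map the transition lies at $z=5/3$ rather than $z=2$. We also obtain the scaling function explicitly. Within the regime $z>2$ it is a power law in the lag only for $z>3$, with exponent $(z-3)/(z-1)$. The cross-correlations of the phase space variable itself survive an infinite observation time if and only if $z>4$.

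---

Slowly decaying cross-correlations between the components of a complex system are often read as a signature of collective behaviour. Diakonos, Karlis and Schmelcher [1] observed them between particles that do not interact at all, each following a Pomeau-Manneville map [2]. They proposed that sporadicity [3], the divergence of the mean laminar time, is a sufficient condition, and located the onset at the intermittency exponent $z=2$. A related effect was later studied in the standard map [4]. It has been known since Yule that independent random walks can have large sample correlations [5]. The limit laws found there, including recent ones for rank correlations [6], are symmetric and cancel in an ensemble average. It is also known that shared rate variations correlate independent spike trains [7], and that slowly decaying trends imitate long memory [8].

The evidence for the condition proposed in [1] is numerical, supported by a recursion for an uncentred and unnormalized correlation function. A difficulty in going further is that each trajectory is divided by its own standard deviation, which for $z>2$ remains random at all times [9]. In this Letter we treat the normalized function exactly. A sum rule turns the conjecture into a necessary and sufficient condition, without any assumption of a power-law tail. We then determine amplitudes, scaling functions and exponents. Long range, algebraic decay in the lag and survival at infinite observation time turn out to have different thresholds.

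We use the model of [1]. Each of $N$ particles evolves independently by

$$
x_{n+1}=\begin{cases}x_n+u\,x_n^{z}, & 0<x_n\le x^*,\\ r_n\,x^*, & x^*<x_n\le 1,\end{cases}\tag{1}
$$

where $u>0$, $z>1$, $x^*+u(x^*)^z=1$, and the $r_n$ are independent and uniform on $(0,1]$. We take $x_0=1$, so that $x_1$ is uniform in the laminar region, and record the times $0\le n<T$, with $T\ge2$. For an observable $A$ the cross-correlation function is

$$
CC_A(m)=\frac{2}{N(N-1)}\sum_{i<j}\frac{\langle A^{(i)}_nA^{(j)}_{n+m}\rangle-\langle A^{(i)}_n\rangle\langle A^{(j)}_{n+m}\rangle}{\sigma_A^{(i)}\sigma_A^{(j)}} .\tag{2}
$$

Brackets average over $0\le n<T-m$, and $\sigma_A^{(i)}$ is the standard deviation of the whole record of particle $i$. We study the expectation $C_A(m)=\mathsf E\,CC_A(m)$, which depends on $T$ but not on $N$. It is also the limit of (2) for $N\to\infty$, because the terms are bounded and disjoint pairs are independent.

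Following the usual definition of long memory, we call the cross-correlations *long-ranged* if $\sum_{m=0}^{T-1}|C_A(m)|$ is unbounded in $T$. This is certainly so if the integrated correlation

$$
\chi_T=\sum_{|m|<T}\Big(1-\frac{|m|}{T}\Big)^2C_A(|m|)\tag{3}
$$

is unbounded. Below, $\lesssim$ hides a constant independent of the times and lags involved, and $\sim$ means that the ratio tends to one.

Call a visit to $(x^*,1]$ a burst. The symbolic code [1,10] is $s_n=1$ at bursts and $s_n=0$ otherwise. Bursts occur at $S_0=0$ and $S_k=\tau_1+\dots+\tau_k$, where the cycle lengths $\tau_k\ge2$ (laminar length plus one) are independent and identically distributed.

Let $\xi_{-1}=1$, $\xi_0=x^*$, $\xi_1,\dots$ be successive preimages under the laminar branch. A point of $(\xi_j,\xi_{j-1}]$ reaches a burst in $j$ steps. Put $\alpha=1/(z-1)$. Since $\xi_{j+1}^{1-z}-\xi_j^{1-z}\to u/\alpha$, we have $\xi_j\sim\gamma j^{-\alpha}$ with $\gamma=(\alpha/u)^\alpha$. Together with $\xi_{j-1}-\xi_j=u\xi_j^z$ this gives the familiar law

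$$
\rho(n)\equiv\mathsf P(\tau=n)\sim\alpha c\,n^{-1-\alpha},\tag{4}
$$

with $c=\gamma/x^*$.

Our main result does not require (4). Allow any distribution of $\tau$ on $\{2,3,\dots\}$, and call it aperiodic if its support has greatest common divisor one. Define

$$
\mu_k=\mu_k(T)=\mathsf E\min(\tau,T)^k,\qquad \Lambda_T=\frac{\mu_2^2}{T\mu_1^3}.
$$

**(I)** *For every aperiodic distribution, $C_s$ is long-ranged if and only if*

$$
\sup_n\,n^{3/2}\,\mathsf P(\tau>n)=\infty .\tag{5}
$$

*Moreover, for $A=s$, every distribution and every $T\ge2$,*

$$
\chi_T\le54\,\Lambda_T,\qquad \max_{2\le n\le2T}\Big(\frac nT\Big)^2\chi_n\ge\frac{\Lambda_T}{4608}.\tag{6}
$$

An infinite mean implies (5), so sporadicity is always sufficient. It is not necessary: for the map, (5) means $z>5/3$.

To describe the dependence on the lag, we associate with a function $g$ on $(0,1)$ the function

$$
F_g(\theta)=\frac1{1-\theta}\int_0^{1-\theta}g(t)g(t+\theta)\,dt-\frac1{(1-\theta)^2}\int_0^{1-\theta}g\,dt\int_\theta^1g\,dt .\tag{7}
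$$

We write $\nu=|\alpha-1|$, $h(p)=[p(1-p)]^{-1/2}$ and $\lambda=1/\mathsf E\tau$.

**(II)** *Assume (4) with $0<\alpha<2$ and $\alpha\ne1$. If $T\to\infty$ and $m/T\to\theta\in(0,1)$, then*

$$
C_s(m)=a_T^2\,[F_g(\theta)+o(1)].\tag{8}
$$

*For $\alpha<1$ one has $a_T^2=T^{\alpha-1}/[c\,\Gamma(1-\alpha)]$ and, with $\beta=\alpha/2$,*

$$
g(t)=\frac{\sin\pi\beta}{\sqrt\pi\,\Gamma(\beta)}\int_0^t\frac{(t-y)^{\beta-1}y^{\beta-1}(1-t)^\beta\,dy}{y^{2\beta}+2y^\beta(1-t)^\beta\cos\pi\beta+(1-t)^{2\beta}} .\tag{9}
$$

*For $\alpha>1$ one has $a_T=T^{-\nu}$. With $H(y)=h(\lambda(1-y))$, the function $g$ is fixed up to an irrelevant constant by*

$$
g'(t)=-\lambda^2c\Big[(1-t)^{-\alpha}H(1-t)+\alpha\int_t^{1-t}y^{-1-\alpha}H(y)\,dy\Big].\tag{10}
$$

*In both cases, for $1\ll m\ll T$,*

$$
\frac{C_s(m)}{a_T^2}\sim\begin{cases}F_g(0)\in(0,\infty),&\nu<1/2,\\[2pt] \kappa^2\ln(T/m),&\nu=1/2,\\[2pt] \kappa^2\,\dfrac{\Gamma(1-\nu)\Gamma(2\nu-1)}{\Gamma(\nu)}\Big(\dfrac Tm\Big)^{2\nu-1},&\nu>1/2,\end{cases}\tag{11}
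$$

*where $\kappa=\sqrt\pi/[\Gamma(\alpha)\Gamma(1-\alpha/2)]$ for $\alpha<1$ and $\kappa=h(\lambda)\lambda^2c/\nu$ for $\alpha>1$.*

For $z>3$ the decay is therefore $C_s\propto T^{-1/(z-1)}m^{-(z-3)/(z-1)}$. For $2<z<3$ there is a plateau, so a slope fitted there at finite $T$ is not an asymptotic exponent. A second power law, $C_s\propto T^{-1}m^{-(5-3z)/(z-1)}$, appears for $3/2<z<5/3$, with an amplitude too small to give long range.

In all these cases $C_s(m)$ vanishes as $T\to\infty$. The phase space variable behaves differently.

**(III)** *For the map (1), let $T\to\infty$ and $m/T\to\theta\in[0,1)$. If $z\le4$, then $C_x(m)\to0$. If $z>4$, then $C_x(m)$ tends to a continuous function of $\theta$ that does not depend on $u$ and is positive at $\theta=0$. For $2<z<3$ and $3<z<4$, $C_x$ has the form (8) with $F_g(0)>0$, and with $a_T^2\propto T^{\alpha-1}$ and $a_T^2\propto T^{1-3\alpha}$ respectively.*

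The functions $g$ belonging to (III) are identified in its proof.

We begin the derivation with two identities that hold for any observable. The factorization over particles used in [1] remains valid with the normalization included, because each standard deviation depends on a single trajectory. In terms of the profile $w_n=\mathsf E[A_n/\sigma_A]$,

$$
C_A(m)=\langle w_nw_{n+m}\rangle-\langle w_n\rangle\langle w_{n+m}\rangle .\tag{12}
$$

Let $v_n$ be $w_n$ minus its mean over the record, and let $V_k=\sum_{n<k}v_n$. As $V_T=0$, Eq. (12) reads

$$
(T-m)^2C_A(m)=(T-m)\sum_{n<T-m}v_nv_{n+m}+V_mV_{T-m}.
$$

The distance $|n-n'|$ counts the cuts that separate $n$ from $n'$, so $\sum_{n,n'}(T-|n-n'|)v_nv_{n'}=2\sum_kV_k^2$. Summing over positive and negative lags completes a square:

$$
\chi_T=\frac1{T^2}\sum_{k=1}^{T-1}D_k^2,\qquad D_k=V_k+V_{T-k}=\sum_{n<k}(w_n-w_{T-1-n}).\tag{13}
$$

This sum rule says that the integrated cross-correlation measures the asymmetry of the profile under time reversal.

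Now take $A=s$. Let $K_n$ be the number of bursts in $[0,n)$, and put $K=K_T$, $p=K/T$ and $U=T/\mu_1$. Then $\mu_2U^{3/2}=T^2\sqrt{\Lambda_T}$. Since $\tau\ge2$, we have $0<p\le2/3$, and $1/\sigma_s=h(p)$ lies between $\sqrt{T/K}$ and $\sqrt{3T/K}$.

The record is unchanged if each $\tau_i$ is replaced by $\min(\tau_i,T)$, and $K\le j$ means $S_j\ge T$. The Markov and Chebyshev inequalities for the truncated sums give

$$
\mathsf P(K\le j)\le\frac jU\quad\text{for all }j,\qquad \mathsf P(K\le j)\le\frac{4j\mu_2}{T^2}\quad\text{for }j\le\frac U2 .\tag{14}
$$

Lorden's inequality [11] bounds the mean overshoot of these sums over any level by $\mu_2/\mu_1$. With Wald's identity it yields

$$
n\le\mu_1\,\mathsf EK_n\le n+\mu_2/\mu_1\qquad(1\le n\le T),\tag{15}
$$

and in particular $\mathsf EK\le2U$.

Let $B=T-1-S_{K-1}$ be the time since the last burst. Reversing the order of the completed cycles preserves $K$, $B$ and the probability of the record. It sends the bursts in $[T-k,T)$ to those in $[0,k-B)$. If $\Delta_k$ denotes the number of bursts in $[k-B,k)$, it follows that

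$$
D_k=\mathsf E[\Delta_k\,h(p)],\qquad0\le\Delta_k\le K,\qquad\sum_{k=1}^{T-1}\Delta_k=KB .\tag{16}
$$

The same reversal and (15) give $\mathsf E\Delta_k=\mathsf E(K_k+K_{T-k}-K_T)\le2\mu_2/\mu_1^2$. Separating the events $K>U/2$ and $K\le U/2$ and using (14),

$$
0\le D_k\le\sqrt{3T}\left[\sqrt{\frac2U}\,\frac{2\mu_2}{\mu_1^2}+\sqrt{\frac U2}\,\frac{2U\mu_2}{T^2}\right]=\sqrt{54\,T\Lambda_T}.
$$

Inserted into (13), this proves the upper bound in (6).

For the lower bound, apply the Cauchy-Schwarz inequality to (13) for a record of length $n$. By (16) we get $n\sqrt{\chi_n}\ge\mathsf E[\sqrt{K_n}B_n]$, where $B_n$ is the value of $B$ for that record. If $n=S_{j-1}+i+1$ with $0\le i<\min(\tau_j,T)$, then $K_n=j$ and $B_n=i$. These values of $i$ add up to at least $\min(\tau_j,T)^2/4$, and $n\le2T$ whenever $S_{j-1}\le T$. The latter event is independent of $\tau_j$, and by (14) it has probability at least $1/2$ for $j-1\le U/2$. Hence

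$$
\sum_{n=2}^{2T}n\sqrt{\chi_n}\ \ge\ \frac{\mu_2}8\sum_{1\le j\le1+U/2}\sqrt j\ \ge\ \frac{\mu_2}{12}\Big(\frac U2\Big)^{3/2}=\frac{T^2\sqrt{\Lambda_T}}{24\sqrt2}.\tag{17}
$$

The left side has fewer than $2T$ terms, which completes the proof of (6).

Suppose that $C_s$ is not long-ranged. Then $\chi_T$ is bounded, and by (6) so is $\Lambda_T$. Therefore

$$
\mu_1(T+1)-\mu_1(T)=\mathsf P(\tau>T)\le\frac{\mu_2}{T^2}\lesssim\Big(\frac{\mu_1(T)}T\Big)^{3/2}.
$$

By convexity this implies $\mu_1(T)^{-1/2}-\mu_1(T+1)^{-1/2}\lesssim T^{-3/2}$. If $\mathsf E\tau$ were infinite, summation from $T$ to infinity would give $T\lesssim\mu_1(T)$. That is impossible, since $\mu_1/T=\mathsf E\min(\tau/T,1)\to0$. So $\mu_1$ is bounded, and the last display gives $\mathsf P(\tau>T)\lesssim T^{-3/2}$. Thus (5) is sufficient for long range.

This conclusion does not rely on the common burst at $n=0$. Let the first burst occur at an independent time $\delta$ with $\mathsf P(\delta>n)\lesssim\mathsf P(\tau>n)$, and count records without bursts as zero. For the map this covers every bounded initial density. The reversal now gives $\sum_kD_k=\mathsf E[K(B-\delta)h(p)]$, so

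$$
n\sqrt{\chi_n}\ge\mathsf E[\sqrt{K_n}B_n]-\sqrt3\,\mathsf E[\sqrt{K_n}\min(\delta,n)].
$$

Bounding $K_n$ by the undelayed count shows that the last term is $\lesssim\sqrt{n\mu_1(n)}\le n$. Summation over $n\le3T$ reproduces (17), up to a factor $\mathsf P(\delta\le T)$ and an error $O(T^2)$. Bounded $\chi_T$ again forces bounded $\Lambda_T$.

For the converse we return to $\delta=0$. Assume that $\tau$ is aperiodic and $\mathsf P(\tau>n)=O(n^{-1-\nu})$ for some $0<\nu<1$. Under these assumptions the burst probability $P_n=\mathsf P(s_n=1)$ satisfies [12, Theorem 1.1]

$$
\epsilon_n\equiv P_n-\lambda=\lambda^2\sum_{k>n}\mathsf P(\tau>k)+O(n^{-2\nu}),\tag{18}
$$

so $|\epsilon_n|\lesssim(n+1)^{-\nu}$. The renewal property gives

$$
T\,\mathsf E[s_n(p-\lambda)]=\sum_{j<n}(P_jP_{n-j}-\lambda P_n)+P_n\sum_{j<T-n}\epsilon_j=O(T^{1-\nu}),
$$

uniformly in $n$. Averaging over $n$ and using $\mathsf Ep=\lambda+O(T^{-\nu})$, we obtain $\mathsf E(p-\lambda)^2\lesssim T^{-\nu}$. From (14) we also have $\mathsf P(p\le y)\lesssim yT^{-\nu}$ for $y\le\lambda/2$. Together these show that

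$$
\mathsf E[(p-\lambda)^2p^{-3/4}]\lesssim T^{-\nu}.\tag{19}
$$

Write $h(p)=h(\lambda)+h'(\lambda)(p-\lambda)+(p-\lambda)^2\phi(p)$, where $\phi$ is continuous on $(0,2/3]$ and $|\phi|\lesssim p^{-1/2}$. Then, uniformly in $n$,

$$
w_n=\mathsf E[s_nh(p)]=h(\lambda)(\lambda+\epsilon_n)+O(T^{-\nu}).\tag{20}
$$

If (5) fails we may take $\nu=1/2$. Then $|w_n-\lambda h(\lambda)|\lesssim(n+1)^{-1/2}$, and (12) gives $|C_s(m)|\lesssim[(m+1)(T-m)]^{-1/2}$. The sum of this bound over $m$ is bounded in $T$, and (I) is proved.

We turn to (II). Put $g_T(t)=(w_{\lfloor tT\rfloor}-w_*)/a_T$, with $w_*=\lambda h(\lambda)$ for $\alpha>1$ and $w_*=0$ for $\alpha<1$. By (12), $C_s(m)=a_T^2F_{g_T}(m/T)$ exactly. We will show that, for some $\nu'<1/2$,

$$
\begin{aligned}
&\text{(a)}\quad|g_T(t)|\lesssim t^{-\nu}(1-t)^{-\nu'},\\
&\text{(b)}\quad g_T(t)\to g(t)\ \text{ for }0<t<1,\\
&\text{(c)}\quad g_T(t)\sim\kappa t^{-\nu}\ \text{ for }1/T\ll t\ll1 .
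\end{aligned}\tag{21}
$$

These properties imply (II). By (a) and (b), $g_T\to g$ in $L^1(0,1)$ and in every $L^2(\varepsilon,1)$. For $\theta>0$ the range $t<\varepsilon$ contributes only $O(\varepsilon^{1-\nu})$ to (7), so (8) follows.

If $\nu<1/2$, the convergence holds in $L^2(0,1)$ and (8) extends to $\theta=0$. The variance $F_g(0)$ is positive because (b) and (c) make $g$ unbounded.

If $\nu\ge1/2$ and $\theta=m/T\to0$ with $m\to\infty$, everything in (7) is bounded except the part $t<\varepsilon$ of the first integral. For $\nu>1/2$, the substitution $t=\theta y$ and dominated convergence make this part asymptotic to $\kappa^2\theta^{1-2\nu}\int_0^\infty[y(1+y)]^{-\nu}dy$. For $\nu=1/2$, the range $t<\theta$ is bounded, and the range $\theta<t<\varepsilon$ gives $\kappa^2\ln(1/\theta)$ with a relative error that is small with $\varepsilon$. This is (11).

For $\alpha>1$, properties (a) and (c) follow from (20) and from $\epsilon_n\sim\lambda^2cn^{-\nu}/\nu$. To prove (b), first replace $h$ by a monomial $p^k$, so that $H(y)=\lambda^k(1-y)^k$. Then $w_n$, with $n=\lfloor tT\rfloor$, is the average of $\mathsf E[s_ns_{n_1}\cdots s_{n_k}]$ over $0\le n_i<T$.

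Coincidences among the times $0,n,n_1,\dots,n_k$ contribute $O(1/T)$. Otherwise the expectation equals $\prod_d(\lambda+\epsilon_d)$, taken over the $k+1$ spacings $d$ between neighbouring times. Terms with two or more factors $\epsilon_d$ are $\lesssim\sum_d\epsilon_d^2$, whose average is $\lesssim\epsilon_n^2+T^{-1}\sum_{j<T}\epsilon_j^2=o(T^{-\nu})$.

The linear terms are Riemann sums. After rescaling, $0$ and $t$ are neighbours with probability $(1-t)^k$. Spacings of length $y$ that join a variable time to $0$ or $t$ have density $k(1-y)^{k-1}(2\cdot\mathbf 1_{y<t}+\mathbf 1_{y<1-t})$. Those joining two variable times have density $k(k-1)(1-y)^{k-2}J(y)$, where $J(y)=(t-y)_++(1-t-y)_+$. Thus $g_T(t)$ tends to

$$
\frac{\lambda^2c}\nu\Big[t^{-\nu}H(t)-2\int_0^ty^{-\nu}H'dy-\int_0^{1-t}y^{-\nu}H'dy+\int_0^1y^{-\nu}H''J\,dy\Big].\tag{22}
$$

Differentiating in $t$ and integrating by parts twice gives (10). By linearity this holds for every polynomial $h$.

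For the true $h$ and any $\eta>0$, Weierstrass' theorem provides a polynomial that differs from $\phi$ by at most $\eta p^{-3/4}$ on $(0,2/3]$. By (19), using it in place of $\phi$ changes $g_T$ by $O(\eta)$, uniformly in $t$ and $T$. As $\eta\to0$, the right side of (10) converges locally uniformly in $t$. This proves (b) with the stated $g$.

For $\alpha<1$, let $b_T=Ta_T^2$. Let $\Sigma_y$ be the stable subordinator with $\mathsf Ee^{-\zeta\Sigma_y}=e^{-y\zeta^\alpha}$, let $f_y$ be its density, and let $L_t=\inf\{y:\Sigma_y>t\}$. Under (4), the process $S_{\lfloor yb_T\rfloor}/T$ converges in law to $\Sigma_y$ [13]. Gnedenko's local limit theorem [13] and the strong renewal theorem [14] state that, for $k/b_T\to y>0$ and $n/T\to t>0$,

$$
T\,\mathsf P(S_k=n)\to f_y(t),\qquad P_n\sim\frac{b_n}{n\,\Gamma(\alpha)} .\tag{23}
$$

Since $\int_0^\infty f_y(t)dy=t^{\alpha-1}/\Gamma(\alpha)$, Scheffé's lemma shows that the first limit also holds in $L^1(dy)$. This step is familiar from tied-down renewal theory [15].

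Splitting the record at time $n$ gives

$$
w_n=\sum_k\mathsf P(S_k=n)\;\mathsf E\,h\Big(\frac{k+K_{T-n}}T\Big).\tag{24}
$$

The first bound in (14) implies $\mathsf EK_n^{-r/2}\lesssim n^{-r\alpha/2}$ for $0<r<2$. With $r=1$ this yields $w_n\lesssim P_n\sqrt T\,(T-n)^{-\alpha/2}$, which is (a) with $\nu'=\alpha/2$. With $r>1$ it yields uniform integrability. Since $K_{T-n}/b_T\to L_{1-t}$ in law, we obtain (b) with

$$
g(t)=\int_0^\infty f_y(t)\,\mathsf E(y+L_{1-t})^{-1/2}\,dy .\tag{25}
$$

For $1\ll n\ll T$, the normalized weights in (24) concentrate on $k$ of order $b_n\ll b_T$. Therefore $w_n\sim P_na_T^{-1}\mathsf EL_1^{-1/2}$. The Mittag-Leffler moment $\mathsf EL_1^{-1/2}=\sqrt\pi/\Gamma(1-\alpha/2)$ then gives (c).

To evaluate (25), treat $t$ and $t'=1-t$ as independent variables, with Laplace variables $\zeta$ and $\omega$. The double transform is

$$
\omega^{\alpha-1}\int_0^\infty\!\!\int_0^\infty\frac{e^{-y\zeta^\alpha-y'\omega^\alpha}}{\sqrt{y+y'}}\,dy\,dy'=\sqrt\pi\,\zeta^{-\beta}\,\frac{\omega^{\beta-1}}{\zeta^\beta+\omega^\beta}.\tag{26}
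$$

The last fraction is the double transform of Lamperti's kernel [16,9]

$$
\frac{\sin\pi\beta}{\pi}\,\frac{t^{\beta-1}(t')^{\beta}}{t^{2\beta}+2(tt')^{\beta}\cos\pi\beta+(t')^{2\beta}},
$$

and $\zeta^{-\beta}$ represents convolution with $t^{\beta-1}/\Gamma(\beta)$. Both sides are homogeneous in $(t,t')$, so the identity restricts to $t+t'=1$. This gives (9) and completes the proof of (II).

For (III) we need three estimates. Let $\bar x$ be the mean of the record, and let $Q=T\sigma_x^2$. The first step has size at least $1-x^*$, and each later burst is entered by a step of size at least $u\xi_1^z$. Since $4Q\ge\sum_n(x_{n+1}-x_n)^2$, we have $K\lesssim Q$ for every record.

Next let $R_n\ge0$ be the time from $n$ to the next burst. Then $x_n\lesssim(1+R_n)^{-\alpha}$, and $x_n\sim\gamma R_n^{-\alpha}$ for large $R_n$. Take $\alpha<1$ and $n\ge1$. Splitting the sum $\mathsf P(R_n=j)=\sum_{i<n}P_i\rho(n+j-i)$ at $i=n/2$ shows that it is $\lesssim n^{\alpha-1}(1+j)^{-\alpha}$ for $j\le n$. On the event $R_n>n$ we have $x_n\lesssim n^{-\alpha}$. Hence, for $r>0$,

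$$
\mathsf Ex_n^r\lesssim(n+1)^{\alpha-1}\sum_{j=1}^{n+1}j^{-(r+1)\alpha}.\tag{27}
$$

Finally, let $0\le\tilde x_n\le x_n$ depend only on the trajectory up to time $n+R_n$. If $R_n\le(T-n)/2$, then $K$ is at least an independent burst count over a time $\lceil(T-n)/2\rceil$. Otherwise $x_n\lesssim(T-n)^{-\alpha}$. The bound on negative moments of $K_n$ gives, for $1\le r<2$,

$$
\mathsf E\big(\tilde x_n/\sqrt Q\big)^r\lesssim(T-n)^{-r\alpha/2}\,\mathsf E\tilde x_n^r+(T-n)^{-r\alpha}\,T^{-r\alpha/2}.\tag{28}
$$

By Skorokhod's representation we may assume that the rescaled sums converge to $\Sigma$ almost surely. A fixed $t>0$ lies almost surely inside a jump of $\Sigma$, so

$$
K/b_T\to L_1,\qquad T^\alpha x_{\lfloor tT\rfloor}/\gamma\to Y_t\equiv(\Sigma_{L_t}-t)^{-\alpha}.\tag{29}
$$

Note that $Y_t\to\infty$ almost surely as $t\to0$. By (12), each scaling form in (III) follows once the rescaled profile converges in $L^2(0,1)$ to a non-constant $g$.

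Consider first $z>4$. Choose $r>2$ with $(r+1)\alpha<1$. By (27) and Vitali's theorem, the second limit in (29) holds in mean square over both $t$ and the ensemble. The standardized record therefore converges in probability, in $L^2(0,1)$, to

$$
Z=\frac{Y-\bar Y}{\|Y-\bar Y\|_2},\qquad\bar Y=\int_0^1Y_t\,dt .
$$

All these functions have norm one, so the centred profile converges in $L^2$ to $g(t)=\mathsf EZ_t$, with $a_T=1$.

To see that $g$ is not constant we bound $Z$ from below. Let $G$ be the left end of the jump interval containing $1$. Up to a null set, $(0,G)$ is a union of complete jump intervals. On one of length $l$ we have $\int(Y-\bar Y)^2dt\ge\alpha^2l\,\bar Y^2$, because

$$
\min_a\int_0^1(ay^{-\alpha}-1)^2dy=\frac{\alpha^2}{(1-\alpha)^2}.
$$

Hence $Z\ge-\sqrt2/\alpha$ if $G\ge1/2$.

If $G<1/2$, the last interval is the longest, so $\inf Z=Z_{G+}$. Convexity on $(G,1)$ gives $Z_{G+}\ge2Z_{G+y}-Z_{G+2y}$. Averaging over $0<y<1/4$ and using $\|Z\|_2=1$ yields $Z_{G+}\ge-4-\sqrt2$. Thus $Z$ has a deterministic lower bound, and Fatou's lemma shows that $g(t)\to\infty$ as $t\to0$. This settles $z>4$.

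For smaller $z$, define $q_r=\mathsf E\sum_{n=1}^{\tau_1}x_n^r$, which is finite exactly when $(r+1)\alpha>1$. If $2<z<4$, the law of large numbers gives $\sum_nx_n^2/K\to q_2$, and (27) gives $T\bar x^2/K\to0$ in probability. So $Q/K\to q_2$ in probability.

For $3<z<4$ put $a_T^2=\gamma^2T^{1-2\alpha}/(q_2b_T)$. Equations (27) and (28), with $r$ slightly above one, allow us to take expectations in (29). The rescaled profile converges pointwise to

$$
g(t)=\mathsf E[Y_tL_1^{-1/2}].
$$

The case $r=1$ bounds the profile by a multiple of $[t(1-t)]^{-\alpha}$, which is square integrable. By Fatou's lemma $g$ is again unbounded.

For $2<z<3$ put $a_T^2=b_T/T$. We claim that the limit is $q_1/\sqrt{q_2}$ times the function (9). By (27) and (28),

$$
w_n/a_T\lesssim t^{\alpha-1}(1-t)^{-\alpha/2}+T^{1-\alpha}(T-n)^{-\alpha},\qquad n=\lfloor tT\rfloor .
$$

The first term is square integrable and the second tends to zero in $L^2$. It therefore suffices to prove convergence in each $L^1(0,1-\varepsilon)$.

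Let $\hat x_n=x_n$ if $n$ lies in a cycle $(S_k,S_{k+1}]$ of length at most $M$, and $\hat x_n=0$ otherwise. By (28) and Wald's identity, $x_n-\hat x_n$ contributes to that norm at most a multiple of

$$
\varepsilon^{-\alpha/2}\,\mathsf E\Big[\sum_{n=1}^{\tau_1}x_n;\ \tau_1>M\Big]+o(1),
$$

which is small for large $M$. In the contribution of $\hat x_n$ we may replace $Q$ by $q_2K$. Indeed $\sum_n\hat x_n\le MK$, so the $L^1$ error is at most $M\,\mathsf E\big[\sqrt{K/b_T}\,|\sqrt{K/Q}-q_2^{-1/2}|\big]$. This tends to zero by the Cauchy-Schwarz inequality and bounded convergence. For $M\le n<T-M$ we are left with

$$
\mathsf E\frac{\hat x_n}{\sqrt K}=\sum_{l\le M}\sum_{i=1}^l\mathsf E[x_i;\tau_1=l]\sum_k\mathsf P(S_k=n-i)\,\mathsf E(k+1+K_{T-n+i-l})^{-1/2}.
$$

Each inner sum, multiplied by $\sqrt T$, has the same bound and the same limit as (24). The coefficients add up to $q_1$ as $M\to\infty$, which proves the claim.

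It remains to show that $C_x(m)\to0$ for $z\le2$ and for $z=3,4$. By (12), $|C_x(m)|\le C_x(0)\,T/(T-m)$. For two independent records, $C_x(0)=\mathsf E[I/\sqrt{QQ'}]$ with $I=\sum_nx_nx_n'-T\bar x\bar x'$. The ratio is bounded by one, so convergence to zero in probability is enough.

For $z<2$ the pair regenerates at common bursts, whose mean spacing $\lambda^{-2}$ is finite. Time averages therefore converge to the limits of their expectations. Since $\mathsf Ex_n$ converges by the renewal theorem, $I/T\to0$, while $K/T\to\lambda$.

For the other three values we use $\mathsf E|I|\le2\sum_n(\mathsf Ex_n)^2$, together with $K\lesssim Q$ and $\mathsf P(K\le\varepsilon U)\le\varepsilon$. At $z=2$, we have $\mathsf P(R_n=j)\le P_{n+j}\to0$, so $\mathsf Ex_n\to0$. Also $\sum_n\mathsf Ex_n\le1+q_1\mathsf EK\lesssim U$, and hence $\mathsf E|I|=o(U)$. At $z=3$, Eq. (27) gives $\mathsf E|I|\lesssim\ln^3T=o(U)$. At $z=4$ it shows that $I/U$ and $T\bar x^2/U$ are bounded in probability. Since $q_2=\infty$ there, $Q/U\to\infty$ in probability. This completes the proof of (III).

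Our analysis shows that the cross-correlations between non-interacting intermittent particles come from their common ageing. For the symbolic code, the sum rule traces them to the unfinished last laminar phase, the only part of a record that is not symmetric under time reversal. The value $z=2$, which was linked to critical behaviour in [1,17], is not where long range sets in. It is where the integrated correlation grows fastest: $\Lambda_T$ is of order $T^{3-2\alpha}$ for $5/3<z<2$, $T/\ln^3T$ at $z=2$, and $T^\alpha$ for $z>2$. The results agree with the presence of correlations at $z=2.5$ and their absence at $z=1.5$ reported in [1]. They also predict that curves for different observation times collapse according to (8), which offers a test of whether measured correlations are due to this mechanism.

Several questions remain open. We have not found the scaling function of $C_s$ at $z=2$ or for $z\le3/2$, although (I) decides the range there. For $C_x$ with $z\le2$ or $z=3,4$ we have shown only that it vanishes as $T\to\infty$. The identities (12) and (13) need only independent, identically distributed particles, whereas our estimates use the independence of successive cycles. Extending those estimates to deterministic reinjection, and to Hamiltonian systems such as that of [4], is a natural next step.

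---

[1] F. K. Diakonos, A. K. Karlis and P. Schmelcher, arXiv:1303.3577 (2013); EPL **105**, 26004 (2014).

[2] Y. Pomeau and P. Manneville, Commun. Math. Phys. **74**, 189 (1980).

[3] P. Gaspard and X.-J. Wang, Proc. Natl. Acad. Sci. USA **85**, 4591 (1988).

[4] G. Datseris, F. K. Diakonos and P. Schmelcher, arXiv:1504.05081 (2015).

[5] G. U. Yule, J. R. Stat. Soc. **89**, 1 (1926); P. C. B. Phillips, J. Econometrics **33**, 311 (1986); P. A. Ernst, L. A. Shepp and A. J. Wyner, Ann. Statist. **45**, 1789 (2017).

[6] Z. Xie and L. Zhu, arXiv:2611.20572 (2026).

[7] C. D. Brody, Neural Comput. **11**, 1537 (1999).

[8] R. N. Bhattacharya, V. K. Gupta and E. Waymire, J. Appl. Probab. **20**, 649 (1983).

[9] C. Godrèche and J. M. Luck, J. Stat. Phys. **104**, 489 (2001). For time averages of non-integrable powers of $x$ along one trajectory, see T. Akimoto, S. Shinkai and Y. Aizawa, arXiv:1310.4055.

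[10] I. Procaccia and H. Schuster, Phys. Rev. A **28**, 1210 (1983).

[11] G. Lorden, Ann. Math. Statist. **41**, 520 (1970).

[12] S. Gouëzel, Israel J. Math. **139**, 29 (2004); arXiv:math/0202147.

[13] B. V. Gnedenko and A. N. Kolmogorov, *Limit Distributions for Sums of Independent Random Variables* (Addison-Wesley, 1954); A. V. Skorokhod, Theory Probab. Appl. **2**, 138 (1957).

[14] A. Garsia and J. Lamperti, Comment. Math. Helv. **37**, 221 (1962); R. A. Doney, Probab. Theory Relat. Fields **107**, 451 (1997).

[15] J. Aaronson and T. Sera, arXiv:1910.09846.

[16] J. Lamperti, Trans. Am. Math. Soc. **88**, 380 (1958).

[17] Y. F. Contoyiannis, F. K. Diakonos and A. Malakis, Phys. Rev. Lett. **89**, 035701 (2002).
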